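\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\grad}{\nabla}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[The variance in fast cellular flows]{The variance of tracer particles in fast cellular flows at all time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

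\begin{abstract}
A tracer diffusing in a cellular flow with large P\'eclet number $A$ spreads anomalously before homogenization takes over. Iyer and Novikov bounded its variance on these time scales between $\sqrt{At}/\ln A$ and $\sqrt{At}$. We prove that the variance is the effective diffusivity times an explicit function of the time and the starting point, up to an error that is bounded uniformly in all three parameters. In particular, a particle released near a cell boundary has variance asymptotic to a constant times $\sqrt{At/|\ln t|}$ for $\ln A/A\ll t\ll1$, and this range is optimal. For cellular flows without symmetry the same formula holds, with a bounded error in the root mean square displacement.
\end{abstract}
\maketitle

\section{Introduction}

A particle diffusing in a strong periodic array of vortices is carried quickly along cell boundaries, and is trapped for long periods inside cells. After many trapping events the two effects combine into an enhanced diffusion. Before that the spreading is subdiffusive, and physical arguments predict a variance that grows roughly like $\sqrt t$ \cite{Young,YPP}. Iyer and Novikov \cite{IN} proved this prediction up to a factor $\ln A$, where $A$ is the P\'eclet number.

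This paper determines the variance up to a bounded error (Theorem~\ref{thm:main}). One formula holds for every time, starting point and P\'eclet number. It gives the exact law in the anomalous regime, the time at which this regime begins, and the crossover to ordinary diffusion.

\subsection{The long time behaviour}

The position of the particle solves
\begin{equation}\label{eq:sde}
dX_t=-Av(X_t)\,dt+\sqrt2\,dW_t,\qquad X_0=x,\qquad v=(-\partial_2h,\partial_1h),
\end{equation}
where $W$ is a planar Brownian motion. The flow studied in \cite{IN}, which we call the \emph{standard flow}, has $h=\sin x_1\sin x_2$. More generally, we say that $h$ is \emph{cellular} if it is smooth and $2\pi$-periodic in each variable, its critical points are non-degenerate, and $\{h=0\}$ has a connected component $\cS$ whose complement has only bounded components. We call $\cS$ the \emph{separatrix} and these components the \emph{cells}. Cells may contain further saddles.

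Let $L=\Delta-Av\cdot\grad$ and $\T=\R^2/2\pi\Z^2$. The equation $Lu=f$ is solvable on $\T$ exactly when $f$ has mean zero. Given a unit vector $\xi$, let $\chi$ be the mean zero periodic solution of $L\chi=A\,\xi\cdot v$, and set
\begin{equation}\label{eq:Y}
Y(x)=\xi\cdot x+\chi(x),\qquad e=2|\grad Y|^2,\qquad D_\xi=\xi\cdot D(A)\xi=\frac1{4\pi^2}\int_\T e .
\end{equation}
The symmetric matrix $D(A)$ is the \emph{effective diffusivity}. For fixed $A$, the covariance of $X_t$ is asymptotic to $tD(A)$ as $t\to\infty$ (see \cite{BLP}). Koralov \cite[Theorem 1.1]{Koralov} proved that $D(A)/\sqrt A$ converges as $A\to\infty$. For the standard flow the limit is a multiple $d_0I$ of the identity (see also \cite{FP}). Soward's boundary layer computation \cite{Soward}, in the normalization of \cite{HV}, gives
\[
d_0=4\sqrt{2/\pi}\,\sum_{n\geq0}(-1)^n(2n+1)^{-1/2}\approx2.131 .
\]
We use this last formula only to quote a numerical value.

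\subsection{The intermediate time behaviour}

For the standard flow, the main theorem of \cite{IN} states that
\begin{equation}\label{eq:IN}
\frac{c\sqrt{At}}{\ln A}\leq\E^x|X_t-x|^2\leq C\sqrt{At}
\qquad\text{if }|h(x)|\lesssim\frac1{\sqrt A}\text{ and }\frac{(\ln A)^2}A\ll t\lesssim1 .
\end{equation}
Two later papers identified the limit in law. Hairer, Koralov and Pajor-Gyulai \cite{HKP} showed that on times of order one, $A^{-1/4}X$ converges to a Brownian motion run at the local time of a diffusion on a graph. Hairer, Iyer, Koralov, Novikov and Pajor-Gyulai \cite{HIKNP} obtained a fractional kinetic limit on times of order $A^{-\alpha}\ln A$ with $0<\alpha<1$, and indicated how to treat the other intermediate scales. Their scaling points to a variance of order $\sqrt{At/|\ln t|}$, and Fatou's lemma gives a lower bound of this order on those scales. Convergence in law, however, provides neither an upper bound on the variance nor an error estimate.

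To state our result we need the averaged process of Freidlin and Wentzell \cite[Chapter 8]{FW}. Collapsing each component of a level set of $h$ on $\T$ to a point produces the Reeb graph $G$. Every closed streamline bounds a disc inside a cell, so $G$ is a finite tree. Its leaves are the extrema of $h$. Its other vertices are the level components that contain saddles, and we call them \emph{saddle vertices}. We root $G$ at the image $O$ of $\cS$, and parametrize edges by arc length $y$, where $dy=|dh|$. Functions on $G$ are identified with functions on $\T$ that are constant on these level components. Let $d(x)$ be the distance in $G$ from $x$ to $O$, so that $d=|h|$ near $\cS$.

Integrating over streamlines, define
\[
T=\oint\frac{dl}{|\grad h|},\qquad p=\oint|\grad h|\,dl,\qquad \bar Lf=\frac{(pf')'}T .
\]
We regard $\bar L$ as the self-adjoint operator on $L^2(G,T\,dy)$ associated with the form $\int_Gp|f'|^2dy=\int_\T|\grad f|^2$. Let $\bar p_s$ be its heat kernel with respect to the probability measure $T\,dy/4\pi^2$, and put
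\begin{equation}\label{eq:m}
m(x,t)=\int_0^t\bar p_s(x,O)\,ds .
\end{equation}
This is the expected local time of the averaged process at $O$. It does not depend on $A$. For the standard flow $m$ is a function of $y=|h(x)|$ and $t$. It is the bounded (in $y$) solution of
\[
T\partial_tm=\partial_y(p\,\partial_ym)\ \text{ on }(0,1),\qquad\partial_ym(0,t)=-\frac{\pi^2}8,\qquad m(y,0)=0,
\]
where $T=4\mathsf K$ and $p=8(\mathsf E-y^2\mathsf K)$, and $\mathsf K,\mathsf E$ are the complete elliptic integrals of modulus $\sqrt{1-y^2}$.

\begin{theorem}\label{thm:main}
Let $h$ be cellular. There is a constant $C=C(h)$ such that for all $A\geq0$, $t\geq0$, $x\in\R^2$ and all unit vectors $\xi$,
\begin{equation}\label{eq:rms}
\Big|\big(\E^x|\xi\cdot(X_t-x)|^2\big)^{1/2}-\big(D_\xi\,m(x,t)\big)^{1/2}\Big|\leq C .
\end{equation}
If $h$ is odd in each variable, and in particular for the standard flow, then
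\begin{equation}\label{eq:var}
\Big|\E^x|X_t-x|^2-\tr D(A)\,m(x,t)\Big|\leq C .
\end{equation}
\end{theorem}

Let $I_1,\dots,I_n$ be the edges at $O$, one for each cell on $\T$. For the $i^{\text{th}}$ cell, let $q_i$ be the integral of $|\grad h|$ over its boundary, and let $a_i$ be the sum of $|\det\grad^2h|^{-1/2}$ over its corners. Set
\[
\kappa=\frac{8\sqrt2\,\pi^{3/2}}{\sum_i\sqrt{a_iq_i}} .
\]

\begin{corollary}\label{cor:main}
Let $h$ be cellular and let $A\to\infty$. Then $\tr D(A)$ is of order $\sqrt A$. If
\begin{equation}\label{eq:range}
\frac{\ln A}A\ll t\ll1\qquad\text{and}\qquad d(x)\ll\sqrt{\frac t{|\ln t|}},
\end{equation}
then
\begin{equation}\label{eq:asym}
\E^x|X_t-x|^2=(\kappa+o(1))\tr D(A)\sqrt{\frac t{|\ln t|}} .
\end{equation}
If instead $t=O(\ln A/A)$, then $\E^x|X_t-x|^2=O(1)$ uniformly in $x$.
\end{corollary}

For the standard flow $n=4$, $a_i=4$ and $q_i=8$, so \eqref{eq:asym} reads
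\[
\E^x|X_t-x|^2\sim\pi^{3/2}d_0\sqrt{\frac{At}{|\ln t|}},\qquad\pi^{3/2}d_0\approx11.87 .
\]
The second condition in \eqref{eq:range} follows from the first when $|h(x)|\lesssim A^{-1/2}$. Hence the lower bound in \eqref{eq:IN} is never sharp, and the upper bound is sharp only for $t$ of order one.

The error in Theorem~\ref{thm:main} cannot be improved to $o(1)$. Indeed, the standard flow has $|v(x)|\leq|x|$, so Gronwall's inequality gives $\E^0|X_t|^2\leq2e^{2At}/A$. At $t=\ln A/(4A)$ this tends to zero, while $\tr D(A)\,m(0,t)$ stays of order one. On this time scale the particle makes only a few jumps between saddles, as described by Bakhtin \cite{Bakhtin}. For flows without symmetry we prove a bounded error for the variance of the martingale $Y(X_t)$, but we do not know whether the square roots in \eqref{eq:rms} can be removed. Flows with no-slip walls \cite{YPP} are not covered.

\subsubsection{A heuristic explanation}

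The particle changes cells only while it is within about $\delta=A^{-1/2}$ of the level $h=0$. Its variance should therefore be proportional to its local time at the separatrix. Letting $t\to\infty$, where $m\sim t$, identifies the constant of proportionality as $D(A)$. On the streamline $|h|=y$ the particle spends most of its period near saddles, so the diffusivity $p/T$ of $h(X)$ is of order $1/|\ln y|$. By time $t$ the process $h(X)$ has thus spread over a distance $r$ with $r^2|\ln r|\approx t$, and the local time is of the same order $r\approx\sqrt{t/|\ln t|}$. One passage through the boundary layer adds about $\delta$ to the local time and about $1$ to the variance. This is the precision we should aim for.

\subsubsection{The idea behind the proof}

We do not count boundary layer crossings. We compare additive functionals of $X$ by solving Poisson equations on the torus. The main tool is a stopping time $\rho$ at which the particle has forgotten its starting point with probability bounded below. It bounds the oscillation of $L^{-1}f$ by the expected integral of $|f|$ up to time $\rho$ (Lemma~\ref{lem:regen}). The sources $f$ that arise are concentrated near the separatrix, where this integral is small. We obtain in this way an averaging principle with error $O(\delta)$, uniformly in time (Lemma~\ref{lem:occ}).

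Several ingredients have precedents. A Doeblin condition along the separatrix is central to \cite{Koralov,HKP}. Exit time bounds like Lemma~\ref{lem:exit}, and the use of reflections to remove cross terms, appear in \cite{IN}. Correctors along streamlines are a standard device in averaging, and Sowers \cite{Sowers} used perturbed test functions near a heteroclinic cycle. For the standard flow, a version of the expansion \eqref{eq:DN} was derived formally by Haynes and Vanneste \cite{HV}.

\subsection{Plan of this paper}

Section~\ref{sec:main} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from four lemmas. Section~\ref{sec:regen} constructs the stopping time $\rho$. Section~\ref{sec:graph} studies the function $m$, and Section~\ref{sec:occ} compares it with the occupation of the boundary layer. Section~\ref{sec:var} relates this occupation to the variance.

\section{Proof of the main theorem}\label{sec:main}

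Constants $c,C>0$ depend only on $h$ unless stated otherwise. We write $\delta=A^{-1/2}$ and $\osc u=\sup u-\inf u$. Since $LY=0$, the process $M_t=Y(X_t)-Y(x)$ is a martingale, and
\begin{equation}\label{eq:mart}
\xi\cdot(X_t-x)=M_t-\chi(X_t)+\chi(x),\qquad\E^xM_t^2=\E^x\int_0^te(X_s)\,ds .
\end{equation}

We measure the occupation of the boundary layer as follows. Fix a smooth $\omega\geq0$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Let $N\geq1$ be the constant fixed in Lemma~\ref{lem:regen}, and define
\[
e_0=\frac1Z|\grad h|^2\,\omega\Big(\frac d{N\delta}\Big),\qquad\ell(x,t)=\E^x\int_0^te_0(X_s)\,ds .
\]
Here $Z$ is chosen so that $e_0$ has mean $1$ on $\T$. By the coarea formula, $c\delta\leq Z\leq C\delta$.

The first lemma shows that $\ell$ controls the variance of $M$.

\begin{lemma}\label{lem:var}
For large $A$ we have $\|\chi\|_\infty\leq C$, $c\leq\delta D_\xi\leq C$, and
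\[
|\E^xM_t^2-D_\xi\,\ell(x,t)|\leq C\qquad\text{for all }x\in\R^2,\ t\geq0 .
\]
\end{lemma}

The second is the quantitative averaging principle, and is the main step.

\begin{lemma}\label{lem:occ}
For large $A$ we have $|\ell(x,t)-m(x,t)|\leq C\delta$ for all $x\in\R^2$ and $t\geq0$.
\end{lemma}

The last two describe $m$ and the cross term produced by \eqref{eq:mart}.

\begin{lemma}\label{lem:m}
For all $x$ and $t$ we have $|m(x,t)-t|\leq C$ and $|m(x,t)-m(O,t)|\leq Cd(x)$. As $t\to0$, we have $\sup_xm(x,t)\leq C\sqrt{t/|\ln t|}$ and
\[
m(O,t)=\kappa\sqrt{\frac t{|\ln t|}}\Big(1+O\Big(\frac{\ln|\ln t|}{|\ln t|}\Big)\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:cross}
If $h$ is odd in each variable and $\xi$ is a coordinate vector, then $|\E^x[M_t\,\chi(X_t)]|\leq C(1+\|\chi\|_\infty^2)$ for all $A$, $x$ and $t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that for all $A\geq0$,
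\begin{equation}\label{eq:goal}
\|\chi\|_\infty\leq C\qquad\text{and}\qquad|\E^xM_t^2-D_\xi\,m(x,t)|\leq C .
\end{equation}
For large $A$ this follows from Lemmas~\ref{lem:var} and~\ref{lem:occ}. For $A$ in a bounded interval, elliptic regularity bounds $\chi$, $D_\xi$ and the mean zero solution of $Lu=e-D_\xi$. It\^o's formula then gives $\E^xM_t^2=D_\xi t+O(1)$, and \eqref{eq:goal} follows from Lemma~\ref{lem:m}.

Now \eqref{eq:rms} follows from \eqref{eq:mart}, \eqref{eq:goal} and the triangle inequality in $L^2(\prob^x)$. Since $\E^xM_t=0$, we also have
\[
\E^x|\xi\cdot(X_t-x)|^2=\E^xM_t^2-2\E^x[M_t\,\chi(X_t)]+O(1).
\]
Applying Lemma~\ref{lem:cross} and summing over the two coordinate vectors proves \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $V=\tr D(A)\,m(x,t)$. By \eqref{eq:rms}, the variance is $V+O(1+\sqrt V)$, and by Lemma~\ref{lem:var}, $\tr D(A)$ is of order $\sqrt A$. Under \eqref{eq:range}, Lemma~\ref{lem:m} gives $m(x,t)\sim\kappa\sqrt{t/|\ln t|}$. Moreover $V\to\infty$, because $At/|\ln t|\geq At/\ln A\to\infty$. This proves \eqref{eq:asym}. If $t=O(\ln A/A)$, then $m=O(\delta)$, and so $V=O(1)$.
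\end{proof}

From now on $A$ is large, except in the proof of Lemma~\ref{lem:cross}.

\section{Regeneration at a separatrix}\label{sec:regen}

Fix a saddle vertex $P$, not necessarily $O$, and subtract a constant from $h$ so that $h(P)=0$. Let $\cS_P\subset\R^2$ be the periodic set corresponding to $P$. Let $y$ be the distance in $G$ to $P$, and put
\[
\cB_\eta=\{y<\eta\},\qquad w=|\grad h|^2+\frac1{\ln A}.
\]
Fix $y_0<1/4$ so small that every edge of $G$ is longer than $5y_0$. Then $y=|h|$ in $\cB_{2y_0}$, and the only critical points there are the saddles on $\cS_P$. Let $\tau$ be the hitting time of $\cS_P$, and let $\sigma_\eta$ be the exit time from $\cB_\eta$.

\begin{lemma}\label{lem:regen}
There are a constant $N$ and a stopping time $\rho\geq\tau$, with $\sup_x\E^x\rho\leq C$, such that the following hold. Write $[f]=\sup_x\E^x\int_0^\rho|f(X_s)|\,ds$.
\begin{enumerate}
\item[(a)] Every continuous periodic $u$ satisfies $\osc u\leq C\sup_x|\E^xu(X_\rho)-u(x)|$. In particular, $\osc u\leq C[Lu]$ for $u\in C^2(\T)$.
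\item[(b)] For every $\eta\geq\delta$ we have $[w\one_{\cB_\eta}]\leq C\eta^2(\eta/\delta)^{1/4}$.
\item[(c)] If $P=O$, then $\sup_{s\leq\rho}|X_s-x|\leq C$ and $\E^x\int_0^\rho e_0(X_s)\,ds\geq c\delta$ for all $x$.
\end{enumerate}
\end{lemma}

The proof rests on two lemmas. One bounds the time needed to leave a layer, and the other steers the particle along $\cS_P$. We need some notation for the second.

By the Morse lemma, each saddle on $\cS_P$ has coordinates $(\alpha,\beta)$ in which
\begin{equation}\label{eq:morse}
h=\alpha\beta,\qquad-v\cdot\grad\alpha=\lambda\alpha,\qquad-v\cdot\grad\beta=-\lambda\beta ,
\end{equation}
where $\lambda$ is smooth and positive. We choose these coordinates periodically, on disjoint boxes $\{|\alpha|,|\beta|\leq2r_0\}\subset\cB_{y_0}$. Let $\Phi_s$ be the flow of $-v$. The set $\cS_P$ is a directed graph, whose vertices are saddles and whose arcs are orbits of $\Phi$. For an arc $\gamma$, let $o_\gamma$ be its point with $|\alpha|=r_0$ and $\beta=0$ in the box of its initial saddle.

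\begin{lemma}\label{lem:exit}
There is $c_1>0$ such that $\E^x\int_0^{\sigma_\eta}w(X_s)\,ds\leq C\eta^2$ for all $x$, whenever $\delta\leq\eta\leq c_1/\ln A$. In particular, $\E^x\sigma_\eta\leq C\eta^2\ln A$.
\end{lemma}

\begin{lemma}\label{lem:steer}
For every $R$ there are $K,c_R>0$ with the following property for large $A$. Suppose that $x$ and $o_\gamma$ lie in the same component of $\cS_P$ and that $|x-o_\gamma|\leq R$. Then, with $\prob^x$-probability at least $c_R$, the process comes within $K\delta$ of $o_\gamma$ before it leaves $\cB_{K\delta}\cap B(x,K)$.
\end{lemma}

We also use an estimate for times of order $1/A$. Suppose $|x-x'|\leq K\delta$, and let $\mathcal Z_s=(X_{s/A}-\Phi_s(x'))/\delta$. Then $d\mathcal Z=b(s,\mathcal Z)\,ds+\sqrt2\,d\tilde W$, where $\tilde W$ is a Brownian motion and $|b(s,z)|\leq C|z|$. If $0<s_1\leq S\leq s_2$ and $H\subset B(0,K)$ is a Borel set, then
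\begin{equation}\label{eq:gir}
\prob^x\Big(\sup_{s\leq S}|\mathcal Z_s|<K+1,\ \mathcal Z_S\in H\Big)\geq c(K,s_1,s_2)\,|H|^2 .
\end{equation}
Indeed, without the drift this event has probability at least $c|H|$, by positivity of the Dirichlet heat kernel of a disc. The drift is bounded on the event, so Girsanov's theorem and the Cauchy--Schwarz inequality give \eqref{eq:gir}.

\subsection{The regeneration time}

\begin{proof}[Proof of Lemma~\ref{lem:regen}]
Fix an arc $\gamma$ and write $o=o_\gamma$. Choose $R$ so that every point of $\cS_P$ is within $R$ of a translate of $o$ in the same component, and take $K$ from Lemma~\ref{lem:steer}. Let $\tau'$ be the first time after $\tau$ at which $X$ is within $K\delta$ of a translate of $o$. Let $\bar\sigma$ be the first time after $\tau$ at which $X$ leaves $\cB_{N\delta}\cap B(X_\tau,N)$. Define
\[
\rho=\bar\sigma\wedge(\tau'+1/A).
\]

Apply Lemma~\ref{lem:steer} at time $\tau$, and then \eqref{eq:gir} with $S=1$ at time $\tau'$. If $N$ is large in terms of $K$, we obtain the following. Let $H$ be any periodic Borel set that fills at least half of the disc $B(\Phi_1(o),\delta)$. Then, with probability at least $c$, we have $\rho=\tau'+1/A$ and $X_\rho\in H$, and during $[\tau',\rho]$ the process stays in $\cB_{N\delta}\cap\{|\grad h|\geq c\}$.

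To prove (a), normalize $u$ so that $\min u=0$ and $\max u=1$. After replacing $u$ by $1-u$ if necessary, we may take $H=\{u\geq1/2\}$. At a minimum point $x$ of $u$ we then have $\E^xu(X_\rho)-u(x)\geq c/2$. This is the first assertion, and the second follows from Dynkin's formula.

For (c), note that the cells have bounded diameter, and that $e_0\geq c/\delta$ during $[\tau',\rho]$ on the event above.

Next we bound $\E^x\rho$. The drift does not appear in the energy identity for $\partial_t-L$. The Nash and Poincar\'e inequalities therefore show that the transition density on $\T$ tends to $1/4\pi^2$ uniformly, at a rate independent of $A$. Since $G$ is a tree and $P$ is not a leaf, $\cS_P$ disconnects $\T$. Hence, from any starting point, $X$ hits $\cS_P$ within time $C$ with probability at least $c$, and so $\E^x\tau\leq C$. By Lemma~\ref{lem:exit}, the integral of $w$ over $[\tau,\rho]$ has expectation at most $C\delta^2$. In particular $\E^x\rho\leq C$.

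It remains to prove (b), and we need only consider the interval $[0,\tau]$. Let $c_2$ be a small constant. If $\eta\geq c_2/\ln A$, then $\eta^2(\eta/\delta)^{1/4}\geq c$, and (b) follows from $\E^x\tau\leq C$. Otherwise, start in $\overline\cB_\eta$ and apply It\^o's formula to $h$ up to time $\tau\wedge\sigma_{2\eta}$. Lemma~\ref{lem:exit} gives
\[
2\eta\,\prob^x(\sigma_{2\eta}<\tau)\leq\eta+C\eta^2\ln A\leq\tfrac32\eta .
\]
Thus the number of passages from $\overline\cB_\eta$ to $\cS_P\cup\partial\cB_{2\eta}$ that begin before time $\tau$ has mean at most $4$. Each contributes at most $C\eta^2$ in expectation, again by Lemma~\ref{lem:exit}.
\end{proof}

\subsection{The exit time from a layer}

\begin{proof}[Proof of Lemma~\ref{lem:exit}]
In a box around a saddle, let $\zeta_0=\ln(1+s^2)$, where $s=\alpha/(K_0\delta)$. By \eqref{eq:morse},
\[
L\zeta_0=\frac{2A\lambda s^2}{1+s^2}+\frac{2A|\grad\alpha|^2}{K_0^2}\,\frac{1-s^2}{(1+s^2)^2}+O(\sqrt A).
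\]
Fix $K_0$ large. The second term is at least $cA$ when $s^2\leq1/2$, and the first term dominates it when $s^2\geq1/2$. Hence
\begin{equation}\label{eq:zeta}
L\zeta_0\geq cA,\qquad0\leq\zeta_0\leq C\ln A,\qquad|\grad\zeta_0|\leq C\sqrt A .
\end{equation}
Multiply $\zeta_0$ by a fixed cutoff that equals $1$ near the saddle, and sum over the saddles. Away from the saddles $|\grad h|\geq c$, so the resulting function $\zeta$ satisfies
\[
L\zeta\geq cA-CA\ln A\,|\grad h|^2\qquad\text{in }\cB_{y_0}.
\]

Let $S=\E^x(\sigma_\eta\wedge t)$ and $Q=\E^x\int_0^{\sigma_\eta\wedge t}|\grad h(X_s)|^2ds$. Dynkin's formula applied to $\zeta$ and to $h^2$ gives
\[
S\leq C\ln A\,(\delta^2+Q)\qquad\text{and}\qquad2Q\leq\eta^2+C\eta S .
\]
If $c_1$ is small, these imply $Q\leq C\eta^2$ and $S\leq C\eta^2\ln A$. Now let $t\to\infty$.
\end{proof}

\subsection{Steering along the separatrix}

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
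We first study one passage near a saddle. Start in the box $\{|\alpha|,|\beta|<r_0\}$ with $|\beta|\leq r_0/2$, and let $\varsigma$ be the exit time from this box. By \eqref{eq:zeta}, $\E^x\varsigma\leq C\delta^2\ln A$. By \eqref{eq:morse},
\[
L(\alpha^2-\beta^2)\geq cA|\grad h|^2-C\qquad\text{and}\qquad L\beta^2\leq C .
\]
The first inequality gives $\E^x\int_0^\varsigma|\grad h|^2ds\leq C\delta^2$. Since $Lh$ is bounded, Doob's inequality yields $\E^x\sup_{s\leq\varsigma}|h(X_s)-h(x)|\leq C\delta$. The second inequality shows that $\beta^2(X_\varsigma)\leq r_0^2/4+C\varsigma+\mathcal M$, where $\E^x\mathcal M^2\leq C\E^x\varsigma$. Consequently there is a constant $N_1$ such that
\begin{equation}\label{eq:saddle}
\prob^x\Big(\sup_{s\leq\varsigma}|h(X_s)-h(x)|\leq N_1\delta,\ |\alpha(X_\varsigma)|=r_0\Big)\geq\frac12 .
\end{equation}
If $h(x)=O(\delta)$, then on this event $X_\varsigma$ is within $O(\delta)$ of $o_{\gamma'}$ for one of the two outgoing arcs $\gamma'$. If in addition $|h(x)|>N_1\delta$, then $\alpha$ does not change sign, so $\gamma'$ is determined by the sign of $\alpha(x)$.

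Next, start within $O(\delta)$ of a point of an arc that lies between the initial point $o_{\gamma'}$ of the arc and the point with $|\beta|=r_0/2$ in its final box. Follow the flow to the point where $|\beta|=r_0/3$. The flow time is bounded above and below. By \eqref{eq:gir}, with probability at least $c$ the process stays within $O(\delta)$ of the arc, and arrives with $N_1\delta<|h|\leq C\delta$ and with a prescribed sign of $\alpha$. Together with \eqref{eq:saddle}, this takes the process to within $O(\delta)$ of $o_{\gamma''}$, where $\gamma''$ is whichever of the next two arcs we choose.

Every $x\in\cS_P$ is an admissible starting point for one of these two steps. Every arc lies on a closed directed walk, namely a limit of nearby closed streamlines. Hence each component of $\cS_P$ is strongly connected. By periodicity, a number of steps bounded in terms of $R$ leads from $x$ to $o_\gamma$. The strong Markov property finishes the proof.
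\end{proof}

\section{The averaged problem}\label{sec:graph}

In this section we prove Lemma~\ref{lem:m}, together with the finer estimates needed for Lemma~\ref{lem:occ}.

For an edge $I$ at a saddle vertex, let $J_I(f)$ be the limit of $-pf'$ at that vertex, where the derivative points away from the vertex. The \emph{Kirchhoff condition} is $\sum_IJ_I(f)=0$. For the edges at $O$ we write $J_i=J_{I_i}$. The function $m$ solves $\partial_tm=\bar Lm$ on each edge. It satisfies the Kirchhoff condition at every saddle vertex except $O$, where $\sum_iJ_i(m)=4\pi^2$.

Within distance $2y_0$ of a saddle vertex let $\partial=y\partial_y$, where $y$ is the distance to that vertex. Elsewhere let $\partial=\partial_y$. Consider functions $f$ that are continuous on $G$ and smooth away from the saddle vertices, including at the leaves. For $0<r\leq1$, define
\[
\|f\|_r=\max_{0\leq j\leq3}\ \sup_G\Big(1+\frac dr\Big)^2\big(|\partial^jf|+|\partial^jf'|+|\partial^j\bar Lf|\big),
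\]
where $\bar Lf$ is computed edge by edge. Finally, let $r(t)=\sqrt{t/|\ln t|}$.

\begin{lemma}\label{lem:mfine}
There is $t_1\in(0,1/e)$ such that
\begin{align}
\|m(t)\|_{r(t)}+t\|\partial_tm(t)\|_{r(t)}&\leq Cr(t)/t&&\text{for }t\leq t_1,\label{eq:msmall}\\
\|m(t)-t\|_1+e^{ct}\|\partial_tm(t)-1\|_1&\leq C&&\text{for }t\geq t_1.\label{eq:mlarge}
\end{align}
Moreover, $|m'|\leq C$ for all $t$, and $\int_0^\infty|J_i(\partial_tm)|\,dt<\infty$ for each $i$.
\end{lemma}

\subsection{The coefficients near a vertex}\label{sec:coef}

Work in $\cB_{2y_0}$ for a saddle vertex $P$ with $h(P)=0$. Write $ds=dl/|\grad h|$ on streamlines, and define
\[
\cV=\frac{h\grad h}{|\grad h|^2}\cdot\grad,\qquad k=h\dv\frac{\grad h}{|\grad h|^2},\qquad\cD=\cV+k .
\]
On functions of $y$ we have $\cV=y\partial_y$. We will use the identities
\begin{gather}
y\partial_y\oint f\,ds=\oint\cD f\,ds,\qquad v\cdot\grad(\cV f)=\cD(v\cdot\grad f),\label{eq:comm}\\
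\Delta f=v\cdot\grad\Big(\frac{v\cdot\grad f}{|\grad h|^2}\Big)+\frac{|\grad h|^2}{h^2}(\cV^2f-\cV f)+\frac{\Delta h}h\cV f .\label{eq:lap}
\end{gather}
The first follows from the divergence theorem. The second follows from the commutator formula $[\mathbf n,v]=-(\dv\mathbf n)v$ for $\mathbf n=\grad h/|\grad h|^2$. The third follows by decomposing $\grad f$ along $v$ and $\grad h$.

Say that $f$ has \emph{order $j$} if $|\grad^nf|\leq C_n|\grad h|^{j-n}$ for all $n$. Near a saddle, $|\grad h|$ is comparable to the distance to the saddle. Hence $h$ and $|\grad h|^2$ have order $2$, the function $|\grad h|^{-2}$ has order $-2$, and $k$ and $\Delta h$ have order $0$. The operators $\cV$, $\cD$ and $v\cdot\grad$ preserve order. Since $T=\oint ds$ and $p'=\oint\Delta y\,ds$, the first identity in \eqref{eq:comm} gives
\begin{equation}\label{eq:Tder}
|\partial^jT|+|\partial^jp'|\leq C_jT .
\end{equation}

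On each edge at $P$ there are constants $a,q>0$ and $b$ such that
\begin{equation}\label{eq:Tp}
T=a\ln(1/y)+b+O(y|\ln y|),\qquad p=q+O(y|\ln y|).
\end{equation}
To see this, note that the flow time through one corner is $\int_{y/r_0}^{r_0}\frac{d\alpha}{\alpha\lambda(\alpha,y/\alpha)}$, up to the choice of signs. Insert
\[
\frac1{\lambda(\alpha,\beta)}=\frac1{\lambda(\alpha,0)}+\frac1{\lambda(0,\beta)}-\frac1{\lambda(0,0)}+O(|\alpha\beta|),
\]
where $\lambda(0,0)=|\det\grad^2h|^{1/2}$. The time spent outside the corners is smooth in $y$. This gives the expansion of $T$, and that of $p$ follows from \eqref{eq:Tder}. On $I_i$ we have $a=a_i$ and $q=q_i$.

At a leaf, the Morse lemma shows that $T$ and $p$ are smooth functions of $y$, that $T>0$, and that $p$ has a simple zero.

\subsection{The resolvent}

Let $\Sigma=\{z\neq0:|\arg z|\leq3\pi/4\}$, and consider the bilinear form
\[
Q_z(f,g)=\int(pf'g'+zTfg)\,dy .
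\]
For $z\in\Sigma$ we have $|Q_z(f,\bar f)|\geq cQ_{|z|}(f,\bar f)$, on $G$ and on any part of $G$. By the Lax--Milgram theorem there is a unique $u=u(\cdot,z)$ with $u(O)=1$ and $Q_z(u,g)=0$ whenever $g(O)=0$. Let $\Lambda_i=J_i(u)$ and $\Lambda=\sum_i\Lambda_i$. Then $Q_z(u,g)=\Lambda g(O)$ for all $g$. Hence $4\pi^2u/\Lambda$ is the resolvent kernel of $\bar L$ at $O$, that is, the Laplace transform of $\partial_tm$.

For a point $\zeta$ inside an edge, let $G_\zeta$ be the part of the tree beyond $\zeta$. With the derivative pointing away from $O$, the equation for $u$ reads
\begin{equation}\label{eq:int}
pu'(\zeta)=-z\int_{G_\zeta}Tu\,dy .
\end{equation}

\begin{lemma}\label{lem:res}
Let $z\in\Sigma$ with $|z|$ large, and let $r=r(1/|z|)$ and $\epsilon=\ln\ln|z|/\ln|z|$. There are constants $b_i$ such that
\begin{equation}\label{eq:DN}
\Lambda_i(z)=\sqrt{\frac{a_iq_i}2\,z\ln z}\,\Big(1+\frac{\ln\ln z+b_i}{2\ln z}+O(\epsilon^2)\Big).
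\end{equation}
Moreover, $|u|\leq C$, $|u'|\leq C/r$ and $\|u\|_r\leq C|z|$.
\end{lemma}

\begin{proof}
We work on the branch of $G$ that begins with $I_i$, and drop the index from $a$ and $q$. Let $\nu=(az\ln z/2q)^{1/2}$. Then $\operatorname{Re}\nu$ and $|\nu|$ are both comparable to $1/r$. Let $u_0$ be the function $e^{-\nu y}$, cut off smoothly between $y_0$ and $2y_0$, and let $\phi=u_0-u$. Since $\phi(O)=0$,
\[
Q_z(u_0,u_0)=\Lambda_i+Q_z(\phi,\phi),\qquad Q_z(\phi,\bar\phi)=\int\mathcal R\bar\phi\,dy,
\]
where $\mathcal R=zTu_0-(pu_0')'$. For $y\leq y_0$ we have $\mathcal R=(zT-p\nu^2+p'\nu)e^{-\nu y}$. By \eqref{eq:Tder}, \eqref{eq:Tp} and the choice of $\nu$,
\[
|\mathcal R|\leq C|z|\ln\ln|z|\,\big(1+|\ln(y/r)|\big)e^{-cy/r}.
\]
Note that
\begin{equation}\label{eq:zT}
|z|T\geq cr^{-2}\qquad\text{for }y\leq2\sqrt r,
\end{equation}
and that $\mathcal R$ is smaller than any power of $r$ for larger $y$. The Cauchy--Schwarz inequality therefore gives
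\[
Q_{|z|}(\phi,\bar\phi)\leq C\int\frac{|\mathcal R|^2}{|z|T}\,dy\leq\frac{C\epsilon^2}r .
\]
Using \eqref{eq:Tp} once more, and writing $\gamma_E$ for Euler's constant, we compute
\[
Q_z(u_0,u_0)=\frac{q\nu}2+\frac z{2\nu}\big(a\ln(2\nu)+a\gamma_E+b\big)+O(\ln|z|).
\]
Since $z/2\nu=q\nu/(a\ln z)$, this proves \eqref{eq:DN}.

For the bounds on $u$, let $\mathcal E(y)$ be the integral of $p|u'|^2+|z|T|u|^2$ over the part of the branch beyond $y$. Then $\mathcal E(0)\leq C|\Lambda_i|\leq C/r$. For $y\leq2\sqrt r$, integration by parts and \eqref{eq:zT} give
\[
\mathcal E\leq C|u||u'|\leq-Cr\,\mathcal E',\qquad\text{and so}\qquad\mathcal E(y)\leq Cr^{-1}e^{-cy/r}.
\]
For $y\leq\sqrt r$, the Sobolev inequality on $[y,y+r]$ now yields $|u(y)|^2\leq Cr\mathcal E(y)\leq Ce^{-cy/r}$. Beyond $\sqrt r$, equation \eqref{eq:int} gives
\[
|u'(\zeta)|\leq C|z|^{1/2}\mathcal E(\sqrt r)^{1/2}\,\frac1{p(\zeta)}\Big(\int_{G_\zeta}T\,dy\Big)^{1/2}.
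\]
The right side is integrable over $G$, including at the leaves, and its integral is smaller than any power of $r$. Thus $|u|\leq C_n(1+d/r)^{-n}$ for every $n$.

Insert this bound in \eqref{eq:int} and differentiate repeatedly. Near $O$ we use \eqref{eq:Tder} and
\[
|z|\int_0^rT\,dy\leq\frac Cr,\qquad|z|\,yT(y)\leq\frac Cr\Big(1+\frac yr\Big).
\]
Near a leaf, with $y$ the distance to the leaf, we write \eqref{eq:int} as $\partial_yu=z\frac y{p(y)}\int_0^1(Tu)(sy)\,ds$. Away from $O$, each differentiation costs at most a power of $|z|$, which the decay of $u$ absorbs. We obtain
\[
|\partial^ju|+r|\partial^ju'|\leq C_{j,n}(1+d/r)^{-n}\qquad\text{for all }j,n .
\]
Since $\bar Lu=zu$ and $1/r\leq|z|$, the lemma follows.
\end{proof}

\subsection{Estimates on the local time}

\begin{proof}[Proof of Lemmas~\ref{lem:m} and~\ref{lem:mfine}]
Inverting the Laplace transform gives
\begin{equation}\label{eq:contour}
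\partial_t^jm(t)=\frac1{2\pi i}\int_{\mathcal C}e^{zt}z^{j-1}\,\frac{4\pi^2u}\Lambda\,dz,
\end{equation}
where $\mathcal C$ is the boundary of $\Sigma\cap\{|z|\geq1/t\}$. Let $t\leq t_1$, with $t_1$ so small that Lemma~\ref{lem:res} applies on $\mathcal C$. On this contour $r(1/|z|)\leq r(t)$ and $|\Lambda|\geq c/r(1/|z|)$. Lemma~\ref{lem:res} then gives \eqref{eq:msmall}, $m\leq Cr(t)$ and $|m'|\leq C$. Substituting \eqref{eq:DN} and $z=\zeta/t$ in \eqref{eq:contour} gives the expansion of $m(O,t)$, because Hankel's formula evaluates $\frac1{2\pi i}\int e^\zeta\zeta^{-3/2}d\zeta=2/\sqrt\pi$.

The term $\ln\ln z$ in \eqref{eq:DN} is the same on all branches. Hence there are constants $\theta_i,\theta_i'$ such that
\[
\frac{\Lambda_i}\Lambda=\theta_i+\frac{\theta_i'}{\ln z}+O(\epsilon^2).
\]
The integral of $e^{zt}$ over $\mathcal C$ vanishes, so we may subtract the constant $\theta_i+\theta_i'/|\ln t|$ from this ratio. This gives
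\[
|J_i(\partial_tm)|=2\pi\Big|\int_{\mathcal C}e^{zt}\frac{\Lambda_i}\Lambda\,dz\Big|\leq\frac{C(\ln|\ln t|)^2}{t|\ln t|^2},
\]
which is integrable at $t=0$.

Finally let $t\geq t_1$. By Rellich's theorem on $\T$, the operator $\bar L$ has discrete spectrum. Thus $4\pi^2u/\Lambda$ is meromorphic in $z$. It has a simple pole with residue $1$ at $0$, and its other poles are negative. By \eqref{eq:int}, the norm $\|\cdot\|_1$ of this function is bounded locally uniformly away from the poles. Moving the bounded part of the contour to the left of $0$ proves \eqref{eq:mlarge}. The remaining assertions of both lemmas follow from \eqref{eq:mlarge} and the bounds already obtained for $t\leq t_1$.
\end{proof}

\section{The occupation of the boundary layer}\label{sec:occ}

We now prove Lemma~\ref{lem:occ}. It follows from an averaging estimate for the Poisson equation, which we state first.

\begin{lemma}\label{lem:poisson}
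Let $\delta\leq r\leq1$, and let $f$ be a function on $G$ with $\|f\|_r\leq\mathsf M$ such that $\bar Lf$ is Lipschitz. Suppose that $f$ satisfies the Kirchhoff condition at every saddle vertex other than $O$. Let $J=\sum_iJ_i(f)$, and let $U$ be a periodic solution of
\[
LU=\bar Lf-\frac J{4\pi^2}e_0 .
\]
Then
\[
\osc(U-f)\leq C\delta\sum_i|J_i(f)|+C\mathsf M\Big(\delta^2\ln A\,\Big(\frac r\delta\Big)^{1/4}+\delta r^2\Big).
\]
\end{lemma}

Since $\int_\T\bar Lf=J$, the solution $U$ exists. It is $C^2$ because the right side is Lipschitz.

\begin{proof}[Proof of Lemma~\ref{lem:occ}]
Let $t_0=\delta^2\ln A$, so that $\delta\leq r(t_0)\leq C\delta$. For $t\geq t_0$, let $U(t)$ solve
\begin{equation}\label{eq:U}
LU(t)=\partial_tm(t)-e_0,
\end{equation}
normalized so that $E(t)=U(t)-m(t)$ has mean zero. We claim that
\begin{equation}\label{eq:E}
\|E(t_0)\|_\infty+\int_{t_0}^\infty\|\partial_tE\|_\infty\,dt\leq C\delta .
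\end{equation}

To bound the first term, apply Lemma~\ref{lem:poisson} to $f=m(t_0)$. By Lemma~\ref{lem:mfine} we may take $r=r(t_0)$ and $\mathsf M=C/(\delta\ln A)$, and we have $|J_i(f)|\leq C$.

For the second term, apply Lemma~\ref{lem:poisson} to $f=\partial_tm$, for which $J=0$. When $t\leq t_1$ we take $r=r(t)$ and $\mathsf M=Cr(t)/t^2$. Since $r(t)\leq C\delta(t/t_0)^{2/3}$ and $r(t)\leq\sqrt t$, we obtain
\[
\|\partial_tE\|_\infty\leq C\delta\Big(\sum_i|J_i(\partial_tm)|+\frac{t_0}{t^2}\Big(\frac t{t_0}\Big)^{5/6}+\frac1{\sqrt t}\Big).
\]
The integral of the bracket over $[t_0,t_1]$ is at most $C$. When $t\geq t_1$ we use $f=\partial_tm-1$ and $r=1$, and get $\|\partial_tE\|_\infty\leq C\delta e^{-ct}$. This proves \eqref{eq:E}.

By Lemma~\ref{lem:m} we have $m(t_0)\leq C\delta$, and so $\|U(t_0)\|_\infty\leq C\delta$. Applying Dynkin's formula to the fixed function $U(t_0)$, and using \eqref{eq:U} and \eqref{eq:msmall}, gives
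\[
\ell(x,t_0)\leq t_0\|\partial_tm(t_0)\|_\infty+\osc U(t_0)\leq C\delta .
\]
Both $\ell$ and $m$ are non-negative and increasing in time, so the lemma holds for $t\leq t_0$.

For $t\geq t_0$, we have $(\partial_t-L)\ell=e_0$ and $(\partial_t-L)U=e_0+\partial_tE$. The maximum principle and \eqref{eq:E} give $|U-\ell|\leq C\delta$. By \eqref{eq:E} we also have $|U-m|\leq C\delta$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
We first reduce to a single vertex. For each saddle vertex $P\neq O$, let $f_P$ be the product of $f$ with a cutoff on $G$ that equals $1$ within distance $y_0$ of $P$ and vanishes beyond distance $2y_0$. Let $f_O=f-\sum_Pf_P$. Then $\|f_O\|_r\leq C\mathsf M$ and $\|f_P\|_1\leq C\mathsf Mr^2$. By linearity it is enough to treat a function $f$ that vanishes near every saddle vertex except one vertex $P$, where $r=1$ and $J=0$ if $P\neq O$. For such $f$ we prove
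\begin{equation}\label{eq:local}
\osc(U-f)\leq C\delta\sum_I|J_I(f)|+C\mathsf M\delta^2\ln A\,(r/\delta)^{1/4},
\end{equation}
where the sum is over the edges at $P$. For each piece $f_P$ with $P\neq O$, this bound is at most $C\delta\|f_P\|_1$, which accounts for the term $\mathsf M\delta r^2$ in the lemma. We use the notation of Sections~\ref{sec:regen} and~\ref{sec:coef} for the vertex $P$.

\emph{Step 1: the corrector.}
Off $\cS_P$, the function $g=\Delta f-\bar Lf$ has mean zero on every streamline with respect to $ds$. In $\cB_{2y_0}$ it is given by
\[
g=\bar Lf\,\Big(\frac{T|\grad h|^2}p-1\Big)+f'\Big(\Delta y-\frac{p'|\grad h|^2}p\Big).
\]
Fix a smooth function $\theta$ that vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$, and set
\[
\tilde g=\theta(y/\delta)\,g,\qquad B(y)=\mathsf M\ln A\,(1+y/r)^{-2}.
\]
For $y\geq\delta/2$ we have $T\leq C\ln A$, and hence $\oint w\,ds\leq C$. By \eqref{eq:Tder} and the discussion of orders in Section~\ref{sec:coef},
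\begin{equation}\label{eq:g}
|\cD^j\tilde g|+|v\cdot\grad\tilde g|\leq CB(y)\,w\qquad\text{in }\cB_{2y_0},\text{ for }j\leq2 .
\end{equation}

Define $\Psi=0$ on streamlines where $\tilde g$ vanishes identically, and elsewhere let
\begin{equation}\label{eq:Psi}
\Psi(x)=\frac1T\int_0^Ts\,\tilde g(\Phi_{-s}(x))\,ds .
\end{equation}
Then $v\cdot\grad\Psi=\tilde g$, and $\Psi$ has mean zero on every streamline. In $\cB_{2y_0}$, the identities \eqref{eq:comm} give
\[
v\cdot\grad(\cV^j\Psi)=\cD^j\tilde g\qquad\text{and}\qquad\oint\cD^j\Psi\,ds=0 .
\]
By the first relation and \eqref{eq:g}, the oscillation of $\cV^j\Psi$ on a streamline is at most $CB(y)$. By the second, its mean is controlled by the functions $\cV^i\Psi$ with $i<j$, since $k$ and $\cV k$ are bounded. Induction gives $|\cV^j\Psi|\leq CB(y)$ for $j\leq2$. Using \eqref{eq:lap} and $|h|\leq C|\grad h|^2$, we conclude that
\begin{equation}\label{eq:Psibound}
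|\Psi|\leq CB(y),\qquad|\Delta\Psi|\leq\frac{CB(y)}{y^2}\,w\,\one_{\{y\geq\delta/2\}} .
\end{equation}
On the support of $f$ outside $\cB_{y_0}$, the period $T$ is a smooth positive function of $x$, including at the extrema. There \eqref{eq:Psi} gives $\|\Psi\|_{C^2}\leq C\mathsf Mr^2$. Since $w\ln A\geq1$, the bounds \eqref{eq:Psibound} hold on all of $\T$. Summing Lemma~\ref{lem:regen}(b) over the layers $\eta=2^j\delta$ yields
\begin{equation}\label{eq:cost}
[\Delta\Psi]\leq C\mathsf M\ln A\sum_{j\geq0}\frac{2^{j/4}}{(1+2^j\delta/r)^2}\leq C\mathsf M\ln A\,\Big(\frac r\delta\Big)^{1/4}.
\end{equation}

\emph{Step 2: the boundary layer.}
Flatten $f$ near $\cS_P$ by setting $F=f(P)+\theta(y/\delta)(f-f(P))$. Then $F+\Psi/A$ belongs to $C^2(\T)$, and
\[
L\Big(F+\frac\Psi A-U\Big)=\mathcal R+\frac{\Delta\Psi}A,\qquad\mathcal R=\Delta F-\tilde g-\bar Lf+\frac J{4\pi^2}e_0 .
\]
By the definition of $g$, the function $\mathcal R$ is supported in $\overline\cB_{2N\delta}$. Let
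\[
K=\sum_I|J_I(f)|+\mathsf M\delta\ln A .
\]
The equation $(pf')'=T\bar Lf$ gives $|f'|\leq CK$ on $(0,\delta]$, and $|f''|\leq C\mathsf M\ln A\leq CK/\delta$ on $[\delta/2,\delta]$. Therefore $|F-f|\leq CK\delta$ everywhere, while $|F'|\leq CK$ and $|F''|\leq CK/\delta$ on $(0,\delta]$. We also have $1\leq w\ln A\leq w/\delta$. Together with \eqref{eq:g}, these bounds show that $|\mathcal R|\leq CKw/\delta$. By Lemma~\ref{lem:regen}(b), $[\mathcal R]\leq CK\delta$.

Lemma~\ref{lem:regen}(a) and \eqref{eq:cost} now bound $\osc(F+\Psi/A-U)$ by the right side of \eqref{eq:local}. Since $|F-f|+|\Psi|/A\leq CK\delta$, this proves \eqref{eq:local}.
\end{proof}

\section{The variance bound}\label{sec:var}

It remains to prove Lemmas~\ref{lem:var} and~\ref{lem:cross}. We use Section~\ref{sec:regen} with $P=O$.

\begin{proof}[Proof of Lemma~\ref{lem:var}]
By Lemma~\ref{lem:regen}(c), the martingale $M$ is bounded up to time $\rho$. Optional stopping gives
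\[
|\E^x\chi(X_\rho)-\chi(x)|=|\E^x\xi\cdot(X_\rho-x)|\leq C .
\]
Hence $\|\chi\|_\infty\leq C$ by Lemma~\ref{lem:regen}(a). It follows that $[e]=\sup_x\E^xM_\rho^2\leq C$. By Lemma~\ref{lem:regen}(b) we also have $[e_0]\leq C\delta$.

The function $e-D_\xi e_0$ has mean zero, so there is a periodic $u$ with $Lu=e-D_\xi e_0$. For every integrable stopping time $\rho'$,
\begin{equation}\label{eq:dynkin}
\E^xu(X_{\rho'})-u(x)=\E^x\int_0^{\rho'}e(X_s)\,ds-D_\xi\,\E^x\int_0^{\rho'}e_0(X_s)\,ds .
\end{equation}
Take $\rho'=\rho$ and let $x$ be a minimum point of $u$. The left side is non-negative, so Lemma~\ref{lem:regen}(c) gives $D_\xi\leq C/\delta$. Consequently $\osc u\leq C([e]+D_\xi[e_0])\leq C$. Taking $\rho'=t$ in \eqref{eq:dynkin} now proves $|\E^xM_t^2-D_\xi\ell(x,t)|\leq C$.

For the lower bound on $D_\xi$, choose $R$, independent of $A$ and $\xi$, such that every $x'\in\cS$ is within $R$ of a point $o_\gamma$ with $\xi\cdot(o_\gamma-x')\geq2\|\chi\|_\infty+2$. Take $K$ from Lemma~\ref{lem:steer}, and let $\rho'$ be the first time after $\tau$ at which $X$ leaves $\cB_{K\delta}\cap B(X_\tau,K)$. With probability at least $c$, the martingale $M$ moves by at least $1$ during $[\tau,\rho']$. By Doob's inequality, the first term on the right of \eqref{eq:dynkin} is then at least $c$. By Lemmas~\ref{lem:regen}(b) and~\ref{lem:exit}, the second term is at most $C\delta D_\xi$ in absolute value. At a maximum point of $u$ the left side is non-positive, and so $D_\xi\geq c/\delta$.
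\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Take $\xi=(1,0)$, and write $X^1$ for the first coordinate of $X$. Since $h$ is odd and periodic, equation \eqref{eq:sde} is invariant under reflection in each of the lines $x_1\in\pi\Z$. By uniqueness, $\chi$ is odd under these reflections.

Let $\tau_0$ be the first time at which $X^1\in\pi\Z$, and let $\tau_{n+1}$ be the first time after $\tau_n$ at which $|X^1-X^1_{\tau_n}|=\pi$. Reflecting the path after time $\tau_n$ preserves its conditional law and preserves $\tau_{n+1}$, but changes the sign of $\chi(X_t)$. Hence
\[
\E^x\big[(X^1_{\tau_n}-x_1)\,\chi(X_t);\ \tau_n\leq t<\tau_{n+1}\big]=0\qquad\text{for all }n\geq0 .
\]
On the event $\{\tau_n\leq t<\tau_{n+1}\}$, the variables $M_t$ and $X^1_{\tau_n}-x_1$ differ by at most $\pi+2\|\chi\|_\infty$. On $\{t<\tau_0\}$, the same quantity bounds $|M_t|$. We may sum over $n$ because $\sup_{s\leq t}|X_s-x|$ is integrable, and we obtain
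\[
|\E^x[M_t\,\chi(X_t)]|\leq(\pi+2\|\chi\|_\infty)\|\chi\|_\infty .
\]
The other coordinate is treated in the same way.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bakhtin}
Y.~Bakhtin.
Noisy heteroclinic networks.
\emph{Probab. Theory Related Fields}, 150:1--42, 2011.

\bibitem{BLP}
A.~Bensoussan, J.-L.~Lions, and G.~Papanicolaou.
\emph{Asymptotic analysis for periodic structures}.
North-Holland, Amsterdam, 1978.

\bibitem{FP}
A.~Fannjiang and G.~Papanicolaou.
Convection enhanced diffusion for periodic flows.
\emph{SIAM J. Appl. Math.}, 54:333--408, 1994.

\bibitem{FW}
M.~I.~Freidlin and A.~D.~Wentzell.
\emph{Random perturbations of dynamical systems}.
Springer, Heidelberg, third edition, 2012.

\bibitem{HIKNP}
M.~Hairer, G.~Iyer, L.~Koralov, A.~Novikov, and Z.~Pajor-Gyulai.
A fractional kinetic process describing the intermediate time behaviour of cellular flows.
\emph{Ann. Probab.}, 46:897--955, 2018. arXiv:1607.01859.

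\bibitem{HKP}
M.~Hairer, L.~Koralov, and Z.~Pajor-Gyulai.
From averaging to homogenization in cellular flows -- an exact description of the transition.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52:1592--1613, 2016. arXiv:1407.0982.

\bibitem{HV}
P.~H.~Haynes and J.~Vanneste.
Dispersion in the large-deviation regime. Part 2. Cellular flow at large P\'eclet number.
\emph{J. Fluid Mech.}, 745:351--377, 2014.

\bibitem{IN}
G.~Iyer and A.~Novikov.
Anomalous diffusion in fast cellular flows at intermediate time scales.
\emph{Probab. Theory Related Fields}, 164:707--740, 2016. arXiv:1406.3881.

\bibitem{Koralov}
L.~Koralov.
Random perturbations of 2-dimensional Hamiltonian flows.
\emph{Probab. Theory Related Fields}, 129:37--62, 2004.

\bibitem{Soward}
A.~M.~Soward.
Fast dynamo action in a steady flow.
\emph{J. Fluid Mech.}, 180:267--295, 1987.

\bibitem{Sowers}
R.~B.~Sowers.
A boundary layer theory for diffusively perturbed transport around a heteroclinic cycle.
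\emph{Comm. Pure Appl. Math.}, 58:30--84, 2005.

\bibitem{YPP}
W.~Young, A.~Pumir, and Y.~Pomeau.
Anomalous diffusion of tracer in convection rolls.
\emph{Phys. Fluids A}, 1:462--469, 1989.

\bibitem{Young}
W.~R.~Young.
Arrested shear dispersion and other models of anomalous diffusion.
\emph{J. Fluid Mech.}, 193:129--149, 1988.

\end{thebibliography}
\end{document}
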